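\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Painlev\'e equations for joint moments in the circular Jacobi ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothner and Wei proved that the characteristic function of the limiting normalised trace of a Hua--Pickrell matrix is a tau-function of Painlev\'e III$'$ for every admissible complex parameter. They deduced this from a Painlev\'e V description of joint moments in the circular Jacobi ensemble. We give a short elementary proof of both results. The $\sigma$-Painlev\'e V equation is obtained at one fixed matrix size from integration by parts and division of polynomials. No Riemann--Hilbert problem, Lax pair, ladder operator or result of Painlev\'e theory is used. We also derive their structure theorem for joint moments of power sums from a single recursion.
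\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Joint moments of the characteristic polynomial of a random unitary matrix and of its derivative serve as a model for the corresponding moments of the Riemann zeta function. For Haar measure they are governed by Painlev\'e V at finite matrix size and by Painlev\'e III$'$ in the limit; see \cite{ABGS,AKW,Betal} and the references there. Bothner and Wei \cite{BW} recently extended this picture to the circular Jacobi ensemble. The purpose of this paper is to give a simpler proof of that extension.

For $\re(2\delta)>-1$, the circular Jacobi ensemble is the conjugation invariant probability measure $\mu_N^{(\delta)}$ on $\mathbb{U}(N)$ whose eigenangle density is proportional to
\[
\prod_{j<k}\big|\e^{\im\theta_j}-\e^{\im\theta_k}\big|^2\prod_{j=1}^N\big(1-\e^{-\im\theta_j}\big)^{\delta}\big(1-\e^{\im\theta_j}\big)^{\overline\delta}.
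\]
Its joint moments are
\[
F_{N,\delta}(s,h):=\int_{\mathbb{U}(N)}|Z'(0)|^{2h}|Z(0)|^{2s-2h}\,\d\mu_N^{(\delta)},\qquad
Z(\theta):=\prod_{j=1}^N\e^{\frac{\im}{2}(\theta+\pi-\theta_j)}\big(1-\e^{\im(\theta_j-\theta)}\big).
\]
Throughout, powers take their principal values, $\mathbb{H}_+=\{z:\re z>0\}$, $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and
\[
w=a+\im b,\qquad a>-\tfrac12,\quad b\in\mathbb{R}.
\]
We write $\E_N^{(w)}$ for expectation under the probability density on $\mathbb{R}^N$ proportional to
\begin{equation}\label{density}
\Delta(x)^2\prod_{j=1}^N(1+\im x_j)^{-w-N}(1-\im x_j)^{-\overline w-N}
=\Delta(x)^2\prod_{j=1}^N(1+x_j^2)^{-a-N}\e^{2b\arctan x_j}.
\end{equation}
This density is at most a constant times $\prod_j(1+x_j^2)^{-a-1}$. Hence $\sum_jx_j$ and $\prod_jx_j$ have finite absolute moments of every order in $[0,2a+1)$.

\subsection{$F_{N,\delta}(s,h)$ and Painlev\'e V}
The basic object at finite $N$ is the characteristic function
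\[
\varphi_N(z;w):=\E_N^{(w)}\Big[\e^{-\frac{\im z}{2}\sum_jx_j}\Big],\qquad z\geq0.
\]

\begin{prop}[{\cite[Proposition 1.1]{BW}}]\label{finiteN}
Let $N\in\mathbb{N}$.

\textnormal{(i)} The function $\varphi_N(\cdot\,;w)$ extends holomorphically to $\mathbb{H}_+$ and continuously to its closure. Off the discrete set of its zeros, $\sigma=\sigma_N(z;w):=z\frac{\d}{\d z}\ln\varphi_N(z;w)$ solves the $\sigma$-Painlev\'e \textnormal{V} equation
\begin{equation}\label{PV}
\begin{split}
(2z\sigma'')^2={}&\big(2\sigma-N(w+\overline w)-N^2+4(\sigma')^2-2(z+w-\overline w)\sigma'\big)^2\\
&-(N-2\sigma')(N+2\sigma')(N+2\overline w+2\sigma')(N+2w-2\sigma'),
\end{split}
\end{equation}
and $\varphi_N(\lambda;w)=\exp\int_0^\lambda\sigma_N(z;w)\frac{\d z}{z}$ along every path in $\mathbb{H}_+$ that misses the zeros.

\textnormal{(ii)} Let $\re(2\delta)>-1$, $s\in\mathbb{R}$ and $w=s+\delta$, and put $g(\lambda):=\varphi_N(\lambda;w)+\varphi_N(\lambda;\overline w)$. If $\re(2h)<2a+1$, then
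\[
\frac{F_{N,\delta}(s,h)}{F_{N,\delta}(s,0)}=
\begin{cases}
\dfrac{(-1)^h}{2}\,g^{(2h)}(0),&h\in\mathbb{Z}_{\geq0},\\[2ex]
-\dfrac{\sin\pi h}{\pi}\,\Gamma(2h-2M)\displaystyle\int_0^\infty\frac{g^{(2M+1)}(\lambda)}{\lambda^{2h-2M}}\,\d\lambda,&M<\re h<M+1,\ M\in\mathbb{Z}_{\geq0},
\end{cases}
\]
where the integral is the limit of integrals over compact subintervals of $(0,\infty)$.
\end{prop}

In \cite{BW} the function $\sigma_N$ is also expressed through a Riemann--Hilbert problem. We recover that expression in Remark \ref{RH}.

\subsection{Background for the random variables $\X_m(w)$}
The Hua--Pickrell measure is the law of an infinite Hermitian random matrix $X$ whose $N\times N$ corner $X_N$ is unitarily invariant with eigenvalue density \eqref{density}, for every $N$ \cite{BO}. Put $T_m:=\Tr\,(X_N/N)^m$, suppressing the dependence on $N$. By Borodin and Olshanski \cite[Theorem 5.1]{BO}, the limit
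\[
\X_1(w):=\lim_{N\to\infty}T_1
\]
exists almost surely. This definition is all that the main theorem requires.

The same result gives the almost sure convergence of $T_2$, and of the ordered positive and negative eigenvalues of $X_N/N$. For $m\geq2$, let $\X_m(w)$ be the sum of the $m$-th powers of the limiting eigenvalues. Then
\begin{equation}\label{as}
T_m\longrightarrow\X_m(w)\quad\text{almost surely, for all }m\geq1.
\end{equation}
For $m=2$ this is Qiu's theorem \cite[Theorem 1.1]{Q}. For $m\geq3$ it follows by dominated convergence, because the $j$-th largest eigenvalue in modulus is bounded by $(T_2/j)^{1/2}$.

\subsection{The characteristic function of $\X_1(w)$ and Painlev\'e III$'$}
The main theorem answers a question of Assiotis, Gunes and Soor \cite[Remark 1.7]{AGS}. For real $w$ it is due to Assiotis, Bedert, Gunes and Soor \cite{ABGS}.

\begin{theo}[{\cite[Theorem 1.5]{BW}}]\label{main}
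Let $w=a+\im b$ with $a>-\frac12$, and let $G_w(t):=\E[\e^{-\frac{\im t}{2}\X_1(w)}]$. The set $\mathcal{Z}_w$ of positive zeros of $G_w$ has no finite accumulation point, and $\mathcal{Z}_{\overline w}=\mathcal{Z}_w$. On $\mathbb{R}\setminus(\{0\}\cup\mathcal{Z}_w\cup(-\mathcal{Z}_w))$ the function $\tau(t):=t\frac{\d}{\d t}\ln G_w(t)$ is real analytic and solves the $\sigma$-Painlev\'e \textnormal{III}$'$ equation
\begin{equation}\label{PIII}
(t\tau'')^2=-4t(\tau')^3+4(a^2+\tau)(\tau')^2+(t+4\im ab)\tau'-\tau-b^2.
\end{equation}
If $a>0$, then $\tau(0)=0$ and $\tau'(0)=-\im b/(2a)$.
\end{theo}

The value of $\tau'(0)$ is stated in \cite{BW} for $a>\frac12$.

\subsection{Joint moments of the $\X_m(w)$}
The last result expresses joint moments of all the $\X_m(w)$ through the tau-function of Theorem \ref{main}. For real $w$ it is due to Assiotis, Gunes, Keating and Wei \cite{AGKW}.

\begin{theo}[{\cite[Theorem 1.11]{BW}}]\label{sums}
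Let $n_2,\ldots,n_k\in\mathbb{Z}_{\geq0}$ be not all zero. Put $W=\sum_\ell\ell n_\ell$ and $d=\sum_\ell(\ell-1)n_\ell$, and assume $W<2a+1$. Then for real $t\neq0$, and at $t=0$ by continuity,
\[
\E\Big[\e^{-\im t\X_1(w)}\prod_{\ell=2}^k\X_\ell(w)^{n_\ell}\Big]=\frac1{t^{W-1}}\sum_{m=0}^dB_m(t)\frac{\d^m}{\d t^m}\E\big[\e^{-\im t\X_1(w)}\big].
\]
Here each $B_m$ is a polynomial of degree at most $d-1$, whose coefficients are polynomials in $w,\overline w$ of total degree at most $d$.
\end{theo}

\subsection{Earlier proofs and outline of the paper}
Bothner and Wei reach \eqref{PV} through two Riemann--Hilbert problems, a Lax pair, the Jimbo--Miwa theory of Painlev\'e V and a difference equation in the matrix size. They treat integer $w$ separately, and they analyse the origin through three types of local expansion. For real $w$ there is a shorter route \cite{ABGS}. An identity of Winn \cite{W} leads to a deformed Laguerre weight, the Painlev\'e V equation for that weight is quoted, and Montel's theorem gives the limit. The quoted equation carries the difficulty. It was proved by Forrester and Witte \cite{FW} with Okamoto's theory, and by Chen and McKay \cite{CM} with ladder operators; see also \cite{BCE,BCM}.

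We keep the frame of \cite{ABGS}, and prove Winn's identity in Section \ref{hankel}. The simplification is in Section \ref{core}, which derives the nonlinear equation from scratch in about a page. The closest earlier arguments are those of \cite[Sections 3 and 5]{BCE} and \cite[Section 4.2]{BCM}, which contain quadratic relations equivalent to \eqref{pair} and a similar final elimination. There the relations are extracted from the ladder operators, their two compatibility conditions and a sum rule over all lower degrees, and they involve auxiliary integrals which must then be related to $\sigma$. Here they come from dividing a polynomial by $x\pm\frac12$, and $\sigma'$ appears in them directly. Only the determinant of size $N$ has to be non-zero, so complex weights and integer parameters need no separate treatment.

Section \ref{moments} proves the moment formula by Fubini's theorem, without local expansions. Section \ref{limit} proves Theorem \ref{main}, using only Sections \ref{hankel} and \ref{core}. Section \ref{loop} proves Theorem \ref{sums} by a loop equation, which replaces the Hankel determinants shifted by partitions used in \cite{AGKW,BW}.

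\section{$\varphi_N$ in terms of a Hankel determinant}\label{hankel}

Let $\E_N^{\mathrm{Lag}}$ denote expectation under the probability density on $(0,\infty)^N$ proportional to $\Delta(y)^2\prod_jy_j^{2a}\e^{-y_j}$. We use Andr\'eief's identity
\[
\int\det[f_j(x_l)]\det[g_k(x_l)]\,\d x_1\cdots\d x_N=N!\det\Big[\int f_jg_k\,\d x\Big].
\]
The next statement and its proof are Winn's \cite[Proposition 3]{W}, with unequal exponents as in \cite[Proposition 6.2]{BW}.

\begin{prop}\label{winn}
For $z\geq0$,
\begin{equation}\label{lag}
\varphi_N(z;w)=\e^{-Nz/2}\,\E_N^{\mathrm{Lag}}\Big[\prod_{j=1}^N(1+z/y_j)^{\overline w}\Big].
\end{equation}
The right-hand side is holomorphic in $\mathbb{H}_+$ and continuous on its closure.
\end{prop}

\begin{proof}
For $\re\alpha>\frac12$, the function $\gamma_\alpha(y)=y^{\alpha-1}\e^{-y}\mathbf{1}_{y>0}/\Gamma(\alpha)$ lies in $L^1\cap L^2$ and has Fourier transform $(1+\im x)^{-\alpha}$. So for $\re\alpha,\re\beta>\frac12$, Parseval's formula gives
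\[
\int_{\mathbb{R}}\frac{\e^{-\im zx/2}\,\d x}{(1+\im x)^\alpha(1-\im x)^\beta}
=2\pi\int_{\mathbb{R}}\gamma_\alpha(y)\gamma_\beta\big(y+\tfrac z2\big)\d y
=\frac{2^{2-\alpha-\beta}\pi\,\e^{-z/2}}{\Gamma(\alpha)\Gamma(\beta)}\int_0^\infty y^{\alpha-1}(y+z)^{\beta-1}\e^{-y}\,\d y.
\]
By Vandermonde's formula, \eqref{density} equals $\det[(1+\im x_l)^{-w-j}]\det[(1-\im x_l)^{-\overline w-k}]$, with $1\leq j,k,l\leq N$. Apply Andr\'eief's identity, then the last display with $\alpha=w+j$ and $\beta=\overline w+k$, and then Andr\'eief's identity again. Up to a factor independent of $z$, this shows that $\varphi_N(z;w)$ equals
\begin{equation}\label{multi}
\e^{-Nz/2}\int_{(0,\infty)^N}\Delta(y)^2\prod_{j=1}^Ny_j^w(y_j+z)^{\overline w}\e^{-y_j}\,\d y_j.
\end{equation}
Now \eqref{lag} follows from $\varphi_N(0;w)=1$. Finally, for $\re z\geq0$, $|z|\leq R$ and $y>0$,
\begin{equation}\label{dom}
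\big|(1+z/y)^{\overline w}\big|\leq\e^{\pi|b|/2}|1+z/y|^a\leq C_{R,w}(1+y^{-a}),
\end{equation}
and dominated convergence gives the last assertion.
\end{proof}

For $z>0$ and a polynomial $f(x)$, put
\[
\av f:=\int_{1/2}^\infty f(x)\,\big(x-\tfrac12\big)^w\big(x+\tfrac12\big)^{\overline w}\e^{-zx}\,\d x,\qquad
D(z):=\det\big[\av{x^{j+k}}\big]_{j,k=0}^{N-1}.
\]
Substituting $y_j=z(x_j-\frac12)$ in \eqref{multi}, we obtain
\begin{equation}\label{D}
\varphi_N(z;w)=\mathrm{const}\cdot z^nD(z),\qquad n:=N(N+2a).
\end{equation}

\section{An elementary method for the Hankel determinant $D$}\label{core}

A prime denotes $\partial/\partial z$ and a subscript $x$ denotes $\partial/\partial x$. We need two properties of $\av{\cdot}$:
\begin{gather}
\av f'=\av{f'-xf},\label{dz}\\
\big\langle(x^2-\tfrac14)(f_x-zf)+\big((2a+2)x+\im b\big)f\big\rangle=0.\label{parts}
\end{gather}
The second says that the $x$-derivative of $f\,(x-\frac12)^{w+1}(x+\frac12)^{\overline w+1}\e^{-zx}$ has integral zero.

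Since $\varphi_N(0;w)=1$, we may work on an interval of positive $z$ where $D\neq0$. There the form $\av{fg}$ is non-degenerate on polynomials of degree less than $N$. Hence there are unique polynomials $P=x^N+Sx^{N-1}+\cdots$ and $Q$, with $\deg Q<N$ and with coefficients smooth in $z$, such that
\begin{equation}\label{PQ}
\av{Pf}=0,\qquad\av{Qf}=[x^{N-1}]f\qquad\text{whenever }\deg f<N.
\end{equation}
Here $[x^{N-1}]f$ is the coefficient of $x^{N-1}$ in $f$. Put $p:=\av{P^2}$ and $q:=\av{Q^2}=[x^{N-1}]Q$. As $\deg(xQ-qP)<N$, we have $\av{xPQ}=pq$. The first lemma is standard.

\begin{lem}\label{toda}
We have $S=D'/D$, $\ S'=pq$, $\ p'=-\av{xP^2}$ and $q'=\av{xQ^2}$.
\end{lem}

\begin{proof}
By \eqref{dz}, the derivative of a column of the Hankel matrix is minus the next column. So $D'$ is the determinant with its last column replaced by $(-\av{x^{j+N}})_j$, and this equals $SD$ by Cramer's rule. Next, differentiate $\av{PQ}=0$, $\av{P^2}=p$ and $\av{Q^2}=q$. Since $P'$ and $Q'$ have degree less than $N$, \eqref{dz} and \eqref{PQ} give $S'-pq=0$, $\ -\av{xP^2}=p'$ and $2q'-\av{xQ^2}=q'$.
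\end{proof}

In particular, $\sigma=n+zS$ by \eqref{D}. The next lemma is the key step.

\begin{lem}\label{key}
For $\epsilon=\pm\frac12$, let $L(f):=\av{(x+\epsilon)(f_x-zf)+(2a+1)f}$ and $\kappa:=2a\epsilon+\im b$. Then
\[
L(P^2)\,L(Q^2)=L(PQ)\big(L(PQ)+\kappa\big).
\]
\end{lem}

\begin{proof}
Identity \eqref{parts} says exactly that $L((x-\epsilon)f)=-\kappa\av f$. Hence, for all polynomials $f$ and $g$,
\[
L(fg)=f(\epsilon)L(g)-\kappa\Big\langle g\,\frac{f(x)-f(\epsilon)}{x-\epsilon}\Big\rangle.
\]
For $f\in\{P,Q\}$ the quotient has degree less than $N$. Its coefficient of $x^{N-1}$ is $1$ for $f=P$ and $0$ for $f=Q$. So \eqref{PQ} gives
\[
L(P^2)=P(\epsilon)L(P),\quad L(Q^2)=Q(\epsilon)L(Q),\quad L(PQ)=Q(\epsilon)L(P),\quad L(PQ)+\kappa=P(\epsilon)L(Q).
\]
The product of the first two equals the product of the last two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finiteN}\,\textnormal{(i)}]
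We evaluate the three terms in Lemma \ref{key} from the definition of $L$. Note that
\[
(x+\epsilon)P_x=NP+(\epsilon N-S)x^{N-1}+\cdots,\qquad(x+\epsilon)Q_x=(N-1)Q+\cdots,
\]
where the dots stand for terms of degree less than $N-1$. By \eqref{PQ} and Lemma \ref{toda},
\begin{align*}
L(P^2)&=U-\epsilon zp,\qquad U:=(2N+2a+1)p+zp',\\
L(Q^2)&=V-\epsilon zq,\qquad V:=(2N+2a-1)q-zq',\\
L(PQ)&=\epsilon N-S-zpq=\epsilon N-\sigma'.
\end{align*}
Lemma \ref{key} therefore reads
\begin{equation}\label{pair}
(U-\epsilon zp)(V-\epsilon zq)=(\sigma'-\epsilon N)\big(\sigma'-\epsilon(N+2a)-\im b\big),\qquad\epsilon=\pm\tfrac12.
\end{equation}
Put $A:=\sigma-z\sigma'$. From $\sigma=n+zS$ and $S'=pq$ we get
\[
z^2pq=n-A,\qquad Uq-Vp=2pq+z(pq)'=\sigma''.
\]
The difference and the sum of the two equations \eqref{pair} give
\[
z(Uq+Vp)=2(N+a)\sigma'-\im bN,\qquad4UV=4(\sigma')^2-4\im b\sigma'+A.
\]
Insert these four formulae into $(Uq-Vp)^2=(Uq+Vp)^2-4UVpq$:
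\begin{align}
(z\sigma'')^2&=\big(2(N+a)\sigma'-\im bN\big)^2-(n-A)\big(4(\sigma')^2-4\im b\sigma'+A\big)\nonumber\\
&=(2a\sigma'+\im bN)^2+A\big(A+4(\sigma')^2-4\im b\sigma'-n\big).\label{PV2}
\end{align}
This is \eqref{PV}. Indeed, with $B=4(\sigma')^2-4\im b\sigma'-n$ and $C=4a\sigma'+2\im bN$ it reads $(2z\sigma'')^2=(2A+B)^2-(B+C)(B-C)$, and
\[
B+C=(2\sigma'-N)(2\sigma'+N+2\overline w),\qquad B-C=(2\sigma'+N)(2\sigma'-N-2w).
\]
By Proposition \ref{winn}, $\sigma$ is meromorphic in $\mathbb{H}_+$, so the equation holds there by the identity theorem. The exponential formula follows because $\varphi_N(z;w)\to1$ as $z\to0$ in $\mathbb{H}_+$.
\end{proof}

\section{$F_{N,\delta}(s,h)$ in terms of $\sigma_N$}\label{moments}

\begin{proof}[Proof of Proposition \ref{finiteN}\,\textnormal{(ii)}]
Put $x_j=\cot(\theta_j/2)$ and $Y=\frac12\sum_jx_j$. Then $1-\e^{\im\theta_j}=2/(1+\im x_j)$ and $Z'(0)/Z(0)=-Y$. The substitution turns $|Z(0)|^{2s}\d\mu_N^{(\delta)}$ into a multiple of \eqref{density} with parameter $s+\overline\delta=\overline w$. The reflection $x\mapsto-x$ interchanges $w$ and $\overline w$. Thus, with $\E=\E_N^{(w)}$,
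\begin{equation}\label{FY}
F_{N,\delta}(s,h)=F_{N,\delta}(s,0)\,\E|Y|^{2h},\qquad g(\lambda)=2\,\E\cos\lambda Y.
\end{equation}
For integer $h$ it remains only to differentiate $2h$ times.

Otherwise let $\nu=2h-2M$, so that $0<\re\nu<2$, and let
\[
\psi(\lambda):=g^{(2M)}(0)-g^{(2M)}(\lambda)=2(-1)^M\E\big[Y^{2M}(1-\cos\lambda Y)\big].
\]
Fubini's theorem and the classical integral $\int_0^\infty(1-\cos u)u^{-\nu-1}\d u=\pi/(2\Gamma(\nu+1)\sin\frac{\pi\nu}2)$ give
\[
\nu\int_0^\infty\frac{\psi(\lambda)}{\lambda^{\nu+1}}\,\d\lambda=\frac{\pi\,\E|Y|^{2h}}{\Gamma(\nu)\sin\pi h}.
\]
The function $\psi$ is bounded, and it is smooth on $(0,\infty)$ by (i). Since $\E|Y|^{2\re h}<\infty$, dominated convergence gives $\psi(\lambda)=o(\lambda^{\re\nu})$ as $\lambda\downarrow0$. Integration by parts therefore turns the left-hand side into $-\int_0^\infty g^{(2M+1)}(\lambda)\lambda^{-\nu}\d\lambda$.
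\end{proof}

\begin{rem}\label{RH}
The quantity $n_1^{11}(-z,\frac{N+w}2,\frac{N+\overline w}2,N)$ of \cite{BW} is the coefficient of $\zeta^{N-1}$ in the monic orthogonal polynomial of degree $N$ for the weight $\e^{-z\zeta}\zeta^{-w-N}(\zeta-1)^{-\overline w-N}$ on a loop around $[1,\infty)$. Let $\widetilde D(z)$ be the $N\times N$ Hankel determinant of this weight. Apply Andr\'eief's identity to the definition of $\varphi_N$, put $\zeta=\frac12(1+\im x)$, and bend the line $\re\zeta=\frac12$ onto the loop. This gives $\varphi_N=\mathrm{const}\cdot\e^{Nz/2}\widetilde D$ for $z>0$, and hence in $\mathbb{H}_+$. By Cramer's rule, as in Lemma \ref{toda}, $n_1^{11}=\widetilde D'/\widetilde D$. So $\sigma_N=\frac12Nz+zn_1^{11}$, as stated in \cite[Proposition 1.1]{BW}.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{limit}

To pass to the limit we need one estimate.

\begin{lem}\label{bound}
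The functions $z\mapsto\varphi_N(z/N;w)$, $N\in\mathbb{N}$, are uniformly bounded on bounded subsets of $\mathbb{H}_+$.
\end{lem}

\begin{proof}
The Laguerre ensemble is determinantal, with kernel $K(x,y)=\sum_{j<N}\ell_j(x)\ell_j(y)$, where the $\ell_j$ are the orthonormal Laguerre functions of parameter $2a$. On the diagonal, the Hille--Hardy formula \cite[(18.18.27)]{NIST} states that
\[
\sum_{j\geq0}\e^{-(2j+2a+1)\theta}\ell_j(y)^2=\frac{\e^{-y\coth\theta}}{2\sinh\theta}\,I_{2a}\Big(\frac y{\sinh\theta}\Big),\qquad\theta>0,
\]
with $I_{2a}$ the modified Bessel function. Take $\sinh\theta=1/N$. Then $\theta\leq1/N$ and $\coth\theta\geq N$, so $K(y,y)\leq cN\e^{-Ny}I_{2a}(Ny)$ with $c=\e^{2a+3}$.

Put $f(u)=(1+z/u)^{\overline w}-1$. Expand the product in \eqref{lag}, and use Hadamard's inequality $0\leq\det[K(y_j,y_k)]\leq\prod_jK(y_j,y_j)$:
\[
|\varphi_N(z/N;w)|\leq\sum_{m=0}^N\frac1{m!}\int_{(0,\infty)^m}\det[K(y_j,y_k)]\prod_{j=1}^m|f(Ny_j)|\,\d y_j
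\leq\exp\Big(c\int_0^\infty|f(u)|\,\e^{-u}I_{2a}(u)\,\d u\Big).
\]
For $u\leq1$ we have $\e^{-u}I_{2a}(u)=O(u^{2a})$, and $f(u)=O(1+u^{-a})$ by \eqref{dom}. For $u\geq1$ these two functions are $O(u^{-1/2})$ and $O(u^{-1})$. The bounds are uniform for bounded $z\in\mathbb{H}_+$, and $a>-\frac12$, so the last integral is bounded.
\end{proof}

\begin{rem}
In \cite[Appendix B]{BW} this bound is deduced from the first inequality in \eqref{dom}. Applied to all $N$ factors, that inequality produces $\e^{\pi N|b|/2}$, so for $b\neq0$ a further argument such as the one above appears to be needed.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
For $t>0$ we have $\varphi_N(t/N;w)=\E[\e^{-\im tT_1/2}]\to G_w(t)$. By Lemma \ref{bound} and Vitali's theorem, $\varphi_N(z/N;w)$ converges locally uniformly in $\mathbb{H}_+$ to a holomorphic extension of $G_w$. Since $G_w(t)\to1$ as $t\downarrow0$, the set $\mathcal{Z}_w$ has no finite accumulation point. Near any $t>0$ outside $\mathcal{Z}_w$, the functions $\tau_N(t):=\sigma_N(t/N;w)$ converge to $\tau$ together with all derivatives. Dividing \eqref{PV2} by $N^2$ gives
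\[
(t\tau_N'')^2=(2a\tau_N'+\im b)^2+(\tau_N-t\tau_N')\Big(4(\tau_N')^2-1-\frac{4\im b\tau_N'+2a}N+\frac{\tau_N-t\tau_N'}{N^2}\Big).
\]
In the limit,
\[
(t\tau'')^2=(2a\tau'+\im b)^2+(\tau-t\tau')\big(4(\tau')^2-1\big),
\]
which is \eqref{PIII}. For real $t$ we have $G_w(-t)=\overline{G_w(t)}=G_{\overline w}(t)$. Hence $\mathcal{Z}_{\overline w}=\mathcal{Z}_w$ and $\tau(-t)=\overline{\tau(t)}$. The equation is invariant under $\tau(t)\mapsto\overline{\tau(-t)}$, so it also holds for negative $t$.

Now let $a>0$. As in \cite{AKW}, we use that $T_1$ is the average of the diagonal entries of $X_N$. By unitary invariance, each has the law of $X_{11}$, with density $\rho(x)\propto(1+x^2)^{-a-1}\e^{2b\arctan x}$. Hence
\begin{equation}\label{mink}
\|T_1\|_r\leq\|X_{11}\|_r<\infty\qquad\text{for }1\leq r<2a+1.
\end{equation}
So $T_1$ is uniformly integrable, and $\E\X_1(w)=\E X_{11}$. Integrating $((1+x^2)\rho)_x=(2b-2ax)\rho$ shows that this mean is $b/a$. Thus $G_w\in C^1(\mathbb{R})$, and
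\[
\tau(t)/t=G_w'(t)/G_w(t)\longrightarrow-\im b/(2a)\qquad\text{as }t\to0.
\]
This gives both boundary conditions.
\end{proof}

\begin{rem}
For $w=s+\delta$ and $h\in\mathbb{N}$ with $2h<2a+1$, \eqref{FY} and \eqref{mink} also give
\[
\lim_{N\to\infty}\frac{F_{N,\delta}(s,h)}{N^{2h}F_{N,\delta}(s,0)}=(-1)^hG_w^{(2h)}(0)=(-1)^h\frac{\d^{2h}}{\d t^{2h}}\exp\Big[\int_0^t\tau(u)\frac{\d u}u\Big]\bigg|_{t=0}.
\]
This is the Painlev\'e III$'$ representation of the limiting joint moments in \cite[Proposition 1.7]{BW}, normalised by the case $h=0$.
\end{rem}

\section{Proof of Theorem \ref{sums}}\label{loop}

For a partition $\lambda$, let $|\lambda|$ be the sum and $\ell(\lambda)$ the number of its parts. The symbols $\cup$ and $\setminus$ add and remove parts. Put $T_\lambda=\prod_jT_{\lambda_j}$ and
\[
\M_\lambda(t):=\E\Big[\e^{-\im t\X_1(w)}\prod_j\X_{\lambda_j}(w)\Big].
\]
We claim that for $|\lambda|<2a+1$ this expectation converges absolutely, and
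\begin{equation}\label{conv}
\E\big[\e^{-\im tT_1}T_\lambda\big]\longrightarrow\M_\lambda(t).
\end{equation}
The argument is taken from \cite{AGKW}. The elementary symmetric polynomial $e_m$ of the eigenvalues of $X_N/N$ is $N^{-m}$ times a sum of $\binom Nm$ principal minors of $X_N$, each distributed as $\det X_m$. So $e_m$ is bounded in $L^r$, uniformly in $N$, for $1\leq r<2a+1$. By Newton's identities, $T_\lambda$ is a fixed polynomial of degree at most $|\lambda|$ in $e_1,e_2,\ldots$. By H\"older's inequality it is uniformly integrable, and \eqref{conv} follows from \eqref{as}.

The next identity is a loop equation, obtained by the usual integration by parts. At $t=0$ it corresponds to the expansion at the origin of the Hua--Pickrell loop equations of Riabov \cite{R}. The factor $\e^{-\im t\X_1}$ produces the left-hand side, which makes the system triangular.

\begin{prop}\label{rec}
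If $k\geq2$ and $|\mu|+k<2a+1$, then
\begin{equation}\label{recursion}
\im t\,\M_{\mu\cup k}=\sum_{r=1}^{k-2}\M_{\mu\cup(r,\,k-1-r)}-2a\,\M_{\mu\cup(k-1)}+\sum_j\mu_j\,\M_{(\mu\setminus\mu_j)\cup(\mu_j+k-1)}+(2b\,\mathbf{1}_{k=2}+\mathbf{1}_{k=3})\,\M_\mu.
\end{equation}
\end{prop}

\begin{proof}
Let $\varrho$ be the joint density of the $u_j=x_j/N$, and let $v(u)=u^{k-2}(u^2+N^{-2})$. By \eqref{density},
\[
\partial_j\ln\varrho=\sum_{l\neq j}\frac2{u_j-u_l}+\frac{2b/N-2(N+a)u_j}{u_j^2+N^{-2}}.
\]
The smooth function $v(u_j)\e^{-\im tT_1}T_\mu\varrho$ and its gradient are $O(\prod_l(1+|u_l|)^{|\mu|+k-2a-2})$, hence integrable. Therefore $\sum_j\int\partial_j(v(u_j)\e^{-\im tT_1}T_\mu\varrho)\,\d u=0$. With $T_0=N$ we have
\[
\sum_jmu_j^{m-1}+\sum_{j\neq l}\frac{2u_j^m}{u_j-u_l}=\sum_{r=0}^{m-1}T_rT_{m-1-r},
\]
so this identity reads $\E[\e^{-\im tT_1}R]=0$, where
\begin{align*}
R={}&T_\mu\Big(\sum_{r=0}^{k-1}T_rT_{k-1-r}+\frac1{N^2}\sum_{r=0}^{k-3}T_rT_{k-3-r}-2(N+a)T_{k-1}+\frac{2b}NT_{k-2}-\im tT_k-\frac{\im t}{N^2}T_{k-2}\Big)\\
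&+\sum_j\mu_j\,T_{\mu\setminus\mu_j}\Big(T_{\mu_j+k-1}+\frac1{N^2}T_{\mu_j+k-3}\Big).
\end{align*}
The terms $r=0$ and $r=k-1$ of the first sum cancel $-2NT_{k-1}$. Let $N\to\infty$ and use \eqref{conv}. Of the terms with a negative power of $N$, only two survive: $2bT_0/N=2b$ when $k=2$, and $T_0^2/N^2=1$ when $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Let $\lambda$ be a non-empty partition with all parts at least $2$. Put $W=|\lambda|$ and $d=|\lambda|-\ell(\lambda)$. The theorem asserts that $\M_\lambda$ is a linear combination of the functions
\[
t^{-r}\M_\emptyset^{(m)}(t),\qquad\ell(\lambda)\leq r\leq W-1,\quad0\leq m\leq d,
\]
with coefficients that are polynomials in $a,b$ of degree at most $d$. We prove this by induction on $W$.

Write $\lambda=\mu\cup k$, and consider a term $\M_\nu$ on the right of \eqref{recursion}. Let $\nu^*$ be $\nu$ with its parts equal to $1$ removed. Then $|\nu|\leq W-1$, $\ \ell(\nu^*)\geq\ell(\lambda)-1$, and
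\[
\M_\nu=\Big(\im\frac{\d}{\d t}\Big)^{|\nu|-|\nu^*|}\M_{\nu^*}.
\]
By the induction hypothesis, or trivially if $\nu^*$ is empty, $\M_\nu$ is a combination of the $t^{-r}\M_\emptyset^{(m)}$ with
\[
\ell(\lambda)-1\leq r\leq W-2,\qquad m\leq|\nu|-\ell(\nu^*)\leq d.
\]
Its coefficients have degree at most $|\nu^*|-\ell(\nu^*)=|\nu|-\ell(\nu)\leq d$. For the two terms of \eqref{recursion} that carry a factor $a$ or $b$, we have $|\nu|-\ell(\nu)=d-1$. Division by $\im t$ completes the induction.
\end{proof}

For example, \eqref{recursion} gives $\im t\M_{(2)}=-2a\M_{(1)}+2b\M_\emptyset$, then $\im t\M_{(3)}=\M_{(1,1)}-2a\M_{(2)}+\M_\emptyset$, and then $\im t\M_{(2,2)}=-2a\M_{(2,1)}+2\M_{(3)}+2b\M_{(2)}$. These yield the two formulae of \cite[Corollary 1.12]{BW}.

\begin{thebibliography}{99}

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, \emph{On a distinguished family of random variables and Painlev\'e equations}, Probab. Math. Phys. \textbf{2} (2021), 613--642.

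\bibitem{AGKW} T. Assiotis, M. A. Gunes, J. P. Keating and F. Wei, \emph{Exchangeable arrays and integrable systems for characteristic polynomials of random matrices}, arXiv:2407.19233.

\bibitem{AGS} T. Assiotis, M. A. Gunes and A. Soor, \emph{Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial}, Math. Phys. Anal. Geom. \textbf{25} (2022); arXiv:2110.05406.

\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren, \emph{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022); arXiv:2005.13961.

\bibitem{Betal} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J. P. Keating, \emph{A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions}, Nonlinearity \textbf{32} (2019), 4033--4078.

\bibitem{BCE} E. Basor, Y. Chen and T. Ehrhardt, \emph{Painlev\'e V and time-dependent Jacobi polynomials}, J. Phys. A \textbf{43} (2010), 015204; arXiv:0905.2620.

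\bibitem{BCM} E. Basor, Y. Chen and M. R. McKay, \emph{Perturbed Laguerre unitary ensembles, Painlev\'e V and information theory}, arXiv:1303.0773.

\bibitem{BO} A. Borodin and G. Olshanski, \emph{Infinite random matrices and ergodic measures}, Comm. Math. Phys. \textbf{223} (2001), 87--123.

\bibitem{BW} T. Bothner and F. Wei, \emph{Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations}, arXiv:2608.24423.

\bibitem{CM} Y. Chen and M. R. McKay, \emph{Perturbed Hankel determinants: applications to the information theory of MIMO wireless communications}, arXiv:1007.0496.

\bibitem{FW} P. J. Forrester and N. S. Witte, \emph{Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PV, PIII, the LUE, JUE, and CUE}, Comm. Pure Appl. Math. \textbf{55} (2002), 679--727.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

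\bibitem{Q} Y. Qiu, \emph{Infinite random matrices and ergodic decomposition of finite and infinite Hua--Pickrell measures}, Adv. Math. \textbf{308} (2017), 1209--1268; arXiv:1410.1167.

\bibitem{R} V. Riabov, \emph{Loop equations characterize the Hua--Pickrell, Sine and Airy processes for all $\beta>0$}, arXiv:2612.46321.

\bibitem{W} B. Winn, \emph{Derivative moments for characteristic polynomials from the CUE}, Comm. Math. Phys. \textbf{315} (2012), 531--562.

\end{thebibliography}

\end{document}
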